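\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\epsilon{\varepsilon}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mean}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Existence and sharp speed asymptotics of time almost periodic traveling waves in rapidly/slowly oscillating environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $u_t=u_{xx}+f(t/T,u)$, where $f$ is almost periodic in time, the states $0$ and $1$ are stable, and the dynamics between them is arbitrary. We prove that an almost periodic traveling wave exists for all small $T$ if the homogenized equation has a traveling wave, and for all large $T$ if the frozen equations have one. The limits of the average speed were found by Ding, who assumed this existence and obtained linear error bounds, subject to a boundedness condition in the rapid case. We replace these bounds by two-term expansions with explicit coefficients and quadratic remainders, and we obtain expansions to every order for smooth data (with Diophantine frequencies in the rapid case). Without the boundedness condition there is no rate of homogenization at all: for a cubic nonlinearity with analytic quasi-periodic coefficients, the average speed can converge arbitrarily slowly and change sign infinitely often as $T\to0^+$. These results answer two questions of Ding. They also confirm, for small and for large periods and smooth coefficients, a conjecture on the monotonicity of the speed.
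\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The subject of this paper is the propagation of fronts for
\begin{equation}\label{main}
u_t=u_{xx}+f(t/T,u),\qquad t\in\R,\ x\in\R,
\end{equation}
when the time scale $T>0$ is small or large. We work in the setting of Ding \cite{ding}. Thus $f\in C^2(\R^2)$, the functions $f,\partial_uf,\partial_{uu}f$ are bounded on $\R\times[-M,M]$ for every $M>0$, and the following two conditions are always in force.
\begin{itemize}
\item[(A1)] The function $f$ is almost periodic in $t$, uniformly for bounded $u$.
\item[(A2)] $f(\cdot,0)=f(\cdot,1)=0$, $\ \sup_t\partial_uf(t,0)<0$ and $\sup_t\partial_uf(t,1)<0$.
\end{itemize}
We write $\mean{g}=\lim_{t\to+\infty}t^{-1}\int_0^tg$ for the mean value of a function of time.

\begin{defi}[\cite{shen1,shen2}]\label{def}
An almost periodic traveling wave connecting $0$ and $1$ is a solution $u(t,x)=U_T(t,x-c_T(t))$ of \eqref{main} with values in $[0,1]$, where
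\begin{itemize}
\item $U_T\in C^{1,2}(\R^2)$ is almost periodic in $t$, locally uniformly in the second variable, and $U_T(t,-\infty)=1$, $U_T(t,+\infty)=0$ uniformly in $t$;
\item $c_T\in C^1(\R)$ and $c_T'$ is almost periodic.
\end{itemize}
Its average speed is $\bar c_T=\mean{c_T'}$.
\end{defi}

By the work of Shen \cite{shen1,shen3}, summarized in \cite[Theorem 1.2]{ding}, such a wave is decreasing in $x$, unique up to shifts and globally stable whenever it exists. We shall only use the uniqueness of $\bar c_T$, which also follows from Lemma \ref{comparison} below.

Existence is known when the equation $u'=f(t/T,u)$ is bistable, with a single, unstable, almost periodic solution between $0$ and $1$. This is due to Alikakos, Bates and Chen \cite{abc} in the periodic case and to Shen \cite{shen2,shen4} in general. For periodic $f$ whose average is bistable and nondegenerate, Contri \cite{contri} proved existence for small $T$ and convergence as $T\to0^+$. On the other hand, Zlato\v{s} \cite{zlatos} constructed a time periodic reaction which is bistable at each time and has no transition front.

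Assuming that the wave exists, Ding \cite{ding} identified the limits of $\bar c_T$ as $T\to0^+$ and as $T\to+\infty$. The error was shown to be $O(T)$ in the first case, under an extra hypothesis, and $O(1/T)$ in the second. Two questions were left open there.
\begin{itemize}
\item[(Q1)] If the limiting equations have traveling waves, does \eqref{main} have an almost periodic traveling wave for small, respectively large, $T$? (See \cite[Remark 1.9]{ding}.)
\item[(Q2)] Is the bound $O(T)$ valid without the extra hypothesis? (See \cite[Section 1.2]{ding}.)
\end{itemize}
We show that the answer to (Q1) is yes in both regimes and that the answer to (Q2) is no. We also determine the asymptotic expansions of $\bar c_T$.

More is known for media that are periodic in space and independent of time. Bistable pulsating waves for small and large periods are studied in \cite{dhz,dhl}. Rates and first-order expansions of their speed for small periods are given in \cite{hps,ds} and, recently, by Ding and Xu \cite{dx}. Like \cite{dx}, we combine a perturbative construction of the wave with higher-order correctors. The results of these papers rely on periodicity and do not apply to \eqref{main}.

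\subsection{Waves and average speeds in rapidly oscillating environments}

Let $\bar f(u)=\mean{f(\cdot,u)}$ and $\tilde f=f-\bar f$. For small $T$ our hypothesis is
\begin{itemize}
\item[(R)] The equation $u_t=u_{xx}+\bar f(u)$ has a traveling wave $\phi_0(x-c_0t)$ with $0<\phi_0<1$, $\phi_0(-\infty)=1$ and $\phi_0(+\infty)=0$.
\end{itemize}
Profiles of homogeneous equations are always normalized to equal $1/2$ at the origin. For $H\in C([0,1])$, set
\[
\Lambda(H)=\frac{\int_\R\me^{c_0\xi}\,|\phi_0'|\,H(\phi_0)\,d\xi}{\int_\R\me^{c_0\xi}\,(\phi_0')^2\,d\xi}.
\]
As in \cite{ding}, we use the primitive of $\tilde f$ and its damped version from averaging theory,
\[
F(t,u)=\int_0^t\tilde f(\tau,u)\,d\tau,\qquad F_T(t,u)=\int_0^\infty\me^{-T\tau}\tilde f(t-\tau,u)\,d\tau .
\]
The quantity
\[
\chi(T)=T\sup_{t\in\R}\|F_T(t,\cdot)\|_{W^{2,\infty}(0,1)}
\]
is bounded. It tends to $0$ as $T\to0^+$ if, for instance, $\partial_{uu}f$ also satisfies (A1).

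\begin{theo}\label{th-rapid}
Let {\rm (R)} hold.
\begin{itemize}
\item[{\rm(i)}] For all small $T>0$, equation \eqref{main} has an almost periodic traveling wave $U_T(t,x-c_T(t))$ connecting $0$ and $1$, with
\[
\sup_{t\in\R}\big(\|U_T(t,\cdot)-\phi_0\|_{C^1(\R)}+|c_T'(t)-c_0|\big)\to0\quad\hbox{as }T\to0^+ .
\]
Its average speed satisfies
\begin{equation}\label{general}
\bar c_T=c_0-T\Lambda\big(\mean{\tilde f\,\partial_uF_T}\big)+O\big(\chi(T)^2\big).
\end{equation}
\item[{\rm(ii)}] If $\sup_t\|F(t,\cdot)\|_{W^{2,\infty}(0,1)}<\infty$, then
\begin{equation}\label{c1}
\bar c_T=c_0+c_1T+O(T^2),\qquad c_1=\Lambda\big(\mean{F\,\partial_u\tilde f}\big).
\end{equation}
\item[{\rm(iii)}] Suppose that $f(t,u)=\hat f(\omega t,u)$, where $\hat f\in C^\infty(\T^d\times\R)$ and $\omega\in\R^d$ satisfies $|l\cdot\omega|\ge\beta|l|^{-\alpha}$ for all $l\in\Z^d\setminus\{0\}$ and some $\alpha,\beta>0$. Then there are real numbers $c_j$ such that, for every $n\ge1$,
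\[
\bar c_T=c_0+c_1T+\dots+c_nT^n+O(T^{n+1}).
\]
\end{itemize}
\end{theo}

The hypothesis of (ii) follows from the one under which $\bar c_T=c_0+O(T)$ is proved in \cite[Theorem 1.3]{ding}. We will see that $c_1$ can have either sign, so that bound is optimal. However, $c_1=0$ if $f$ is even in $t$, or if $\tilde f$ is the product of a function of $t$ and a function of $u$. In those cases the error is quadratic. Statement (iii) covers all smooth periodic $f$.

Formula \eqref{general} requires no condition on the frequencies of $f$. It leads to a strong negative answer to (Q2).

\begin{theo}\label{th-norate}
Let $\varrho:(0,1]\to(0,\infty)$ be any function with $\varrho(T)\to0$ as $T\to0^+$. There exist an irrational number $\alpha$ and real analytic functions $\hat p,\hat q:\T^2\to[-\frac1{20},\frac1{20}]$ such that
\begin{equation}\label{example}
f(t,u)=u(1-u)\big[(1+\hat p(t,\alpha t))(2u-1)+\hat q(t,\alpha t)\big]
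\end{equation}
satisfies {\rm (A1)}, {\rm (A2)} and {\rm (R)} with $c_0=0$, and such that, along a sequence $T_n\to0^+$,
\[
(-1)^n\,\bar c_{T_n}\ge\varrho(T_n)\quad\hbox{for all large }n.
\]
\end{theo}

\subsection{Waves and average speeds in slowly oscillating environments}

The hull of $f$ is the closure of its set of time translates, for uniform convergence on the sets $\R\times[-M,M]$. For large $T$ we assume, as in \cite{ding}, that
\begin{itemize}
\item[(S)] For every $g$ in the hull of $f$ and every $s\in\R$, the equation $u_t=u_{xx}+g(s,u)$ has a traveling wave connecting $0$ and $1$, in the sense of (R).
\end{itemize}
Let $\phi(\xi;s)$ and $c(s)$ be the profile and the speed associated with $f(s,\cdot)$. The function $c$ is almost periodic (see Section 2), and we put $c_*=\mean c$. Let also
\[
\rho(r)=\sup_{|s-s'|\le r}\|f(s,\cdot)-f(s',\cdot)\|_{C^1([-1,2])},
\]
which tends to $0$ as $r\to0^+$.

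\begin{theo}\label{th-slow}
Let {\rm (S)} hold.
\begin{itemize}
\item[{\rm(i)}] For all large $T$, equation \eqref{main} has an almost periodic traveling wave $U_T(t,x-c_T(t))$ connecting $0$ and $1$, with
\[
\sup_{t\in\R}\big(\|U_T(t,\cdot)-\phi(\cdot;t/T)\|_{C^1(\R)}+|c_T'(t)-c(t/T)|\big)\le C\rho(1/T).
\]
\item[{\rm(ii)}] If $\partial_tf$ and $\partial_{tu}f$ are bounded on $\R\times[-1,2]$, then the mean value
\begin{equation}\label{c1*}
c_1^*=\left\langle\frac{\int_\R\me^{c(s)\xi}\,\partial_\xi\phi\,\partial_s\phi\,d\xi}{\int_\R\me^{c(s)\xi}\,(\partial_\xi\phi)^2\,d\xi}\right\rangle
\end{equation}
exists, and $\ \bar c_T=c_*+c_1^*\,T^{-1}+O(T^{-2})$.
\item[{\rm(iii)}] If $f$ is smooth and each of its derivatives is bounded on $\R\times[-1,2]$, then there are real numbers $c_j^*$ such that, for every $n\ge1$,
\[
\bar c_T=c_*+c_1^*\,T^{-1}+\dots+c_n^*\,T^{-n}+O(T^{-n-1}).
\]
\end{itemize}
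\end{theo}

Statement (ii) sharpens the estimate $\bar c_T=c_*+O(1/T)$ of \cite[Theorem 1.6]{ding}. The bounds on $\partial_tf$ and $\partial_{tu}f$ are not listed in that theorem, but they are used in its proof (see the proof of \cite[Proposition 4.8]{ding}). In contrast with the rapid case, no arithmetic condition appears at any order. For periodic $f$, the integral over one period of the quotient in \eqref{c1*} depends only on the oriented loop $s\mapsto f(s,\cdot)$. It is a geometric phase, of the kind known in the physics of slowly driven dissipative patterns \cite{sinitsyn}.

The obstacle to (Q1) noted in \cite{ding} is that $u'=f(t/T,u)$ may have no almost periodic solution between $0$ and $1$. Our proof never uses this ordinary differential equation. We let the speed of the moving frame be an affine function of the profile, chosen so that the translation eigenvalue moves from $0$ to $-1$. The linearized problem is then invertible on almost periodic functions, uniformly in $T$. Hence every good approximate wave is close to a true one, which gives both existence and the expansions.

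This scheme draws on the spectral theory of fronts \cite{sattinger,henry}, on the use of phase conditions to remove translations (see, e.g., \cite{bt}), and on the classical averaging method near a hyperbolic equilibrium \cite{fink,lz}. The first corrector $TF_T$ is the one used in \cite{ding}.

\subsection{Effects of temporal variations for the periodic cubic equation}

The coefficients can be computed for the example of \cite[Section 1.4]{ding},
\begin{equation}\label{cubic}
f(s,u)=a(s)\,u(1-u)(u-b(s)),
\end{equation}
where $a>0$ and $0<b<1$ are smooth and $1$-periodic. Both (R) and (S) hold. Let $\hat a$ be the primitive of $a-\mean a$ with zero mean, let a dot denote $d/ds$, and set
\[
\kappa=\sqrt{a/2},\quad k=1-2b,\quad \kappa_0=\sqrt{\mean a/2},\quad k_0=\frac{\mean{ak}}{\mean a},\quad J(k)=\log\big(\Gamma(2-k)\Gamma(2+k)\big).
\]
Then $c_0=\kappa_0k_0$ and $c_*=\mean{\kappa k}$.

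\begin{pro}\label{pro-cubic}
Let $f$ be given by \eqref{cubic}.
\begin{itemize}
\item[{\rm(i)}] The first-order coefficients are
\[
c_1=\frac{4-k_0^2}{20\kappa_0}\,\mean{\hat a\,ab},\qquad c_1^*=\mean{\dot\kappa\,\kappa^{-2}J'(k)} .
\]
For $a=2+\cos2\pi s$ and $b=\frac12\pm\frac14\sin2\pi s$, both are nonzero and have the sign $\pm$.
\item[{\rm(ii)}] If $b\ne1/2$ is constant and $a$ is not, there is $\alpha_*>0$ such that
\begin{align*}
\bar c_T&=c_0\Big(1-\frac{(4-k^2)(9-k^2)}{840}\,\mean{\hat a^2}\,T^2\Big)+O(T^3)&&\hbox{as }T\to0^+,\\
\bar c_T&=c_*\big(1+\alpha_*T^{-2}\big)+O(T^{-3})&&\hbox{as }T\to+\infty .
\end{align*}
Moreover, $|\bar c_T|$ is strictly decreasing on $(0,T_1)$ and on $(T_2,\infty)$ for some $T_1,T_2>0$.
\end{itemize}
\end{pro}

In the situation of (ii), Ding conjectured that $|\bar c_T|$ is nonincreasing on all of $(0,\infty)$. We prove this only near the two ends; intermediate periods remain open.

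Section 2 contains the construction of the waves in both regimes. Theorems \ref{th-rapid} and \ref{th-norate} are proved in Section 3, Theorem \ref{th-slow} in Section 4, and Proposition \ref{pro-cubic} in Section 5.

\section{Preliminaries and construction of the waves}

\subsection{Almost periodic functions and notation}

For a Banach space $Y$, let $AP(Y)$ be the space of almost periodic functions $\R\to Y$, with the supremum norm. We recall some facts from \cite{fink,lz}. This space is complete. Its elements are uniformly continuous and have relatively compact range, and their averages over $[t,t+L]$ converge as $L\to\infty$, uniformly in $t$. A map that is continuous on the closure of the joint range of finitely many almost periodic functions sends them to an almost periodic function.

Let $I=[-1,2]$ and $\cE=\{h\in C^1(I):h(0)=h(1)=0\}$. By (A1), the bound on $\partial_{uu}f$ and interpolation, $s\mapsto f(s,\cdot)$ belongs to $AP(\cE)$. We fix $\gamma>0$ and $\delta_1\in(0,1/4)$ such that
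\begin{equation}\label{stable}
\partial_uf(s,u)\le-\gamma\quad\hbox{if }|u|\le\delta_1\hbox{ or }|u-1|\le\delta_1 .
\end{equation}

Let $X^m$ be the space of functions in $C^m(\R)$ whose derivatives of order $0,\dots,m$ vanish at $\pm\infty$, and let $X=X^0$. For a function $z$ of time with values in $X^m$, we write $\|z\|_m=\sup_t\|z(t)\|_{X^m}$. A prime on a function of $(t,\xi)$ denotes $\partial_\xi$. Constants $C$ do not depend on $T$.

If $z$ is a bounded solution of $\partial_tz-z''=H$ on $(-\infty,t_0]\times\R$ with $H$ bounded, then $z(t)=\int_0^\infty\me^{-\tau}\me^{\tau\partial_\xi^2}(H+z)(t-\tau)\,d\tau$. The usual heat kernel bounds give
\begin{equation}\label{heat}
\sup_t\|z\|_{C^{1,1/2}(\R)}\le C\big(\|z\|_\infty+\|H\|_\infty\big),\qquad
\sup_t\|z\|_{C^{2,1/4}(\R)}\le C\Big(\|z\|_\infty+\sup_t\|H\|_{C^{0,1/2}(\R)}\Big).
\end{equation}
The right-hand side of the first inequality also bounds a H\"older norm of $z$ in $(t,\xi)$.

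\subsection{Traveling waves of homogeneous equations}

Let $\cW$ be the set of $h\in\cE$ with $h'(0)<0$ and $h'(1)<0$ for which the problem
\[
\phi''+c\phi'+h(\phi)=0,\quad 0<\phi<1,\quad\phi(-\infty)=1,\quad\phi(0)=\tfrac12,\quad\phi(+\infty)=0
\]
has a solution $(\phi_h,c_h)$. For $h\in\cW$ we use the following classical facts.
\begin{itemize}
\item The solution is unique and $\phi_h'<0$ \cite{fm}. By linearization at $0$ and $1$, both $\phi_h'$ and $\me^{c_h\xi}\phi_h'$ decay exponentially at $\pm\infty$, together with their first two derivatives.
\item The operator $L_h=\partial_\xi^2+c_h\partial_\xi+h'(\phi_h)$, with domain $X^2$, generates an analytic semigroup on $X$. It has $0$ as an algebraically simple eigenvalue, with eigenfunction $\phi_h'$, and the rest of its spectrum lies in $\{\mathrm{Re}\,\lambda\le-\nu_h\}$ for some $\nu_h>0$. See \cite{sattinger} and \cite[Section 5.4]{henry}; the proof uses only the signs of $h'(0)$, $h'(1)$ and $\phi_h'$.
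\end{itemize}
Define
\[
\psi_h=\frac{\me^{c_h\xi}|\phi_h'|}{\int_\R\me^{c_h\xi}(\phi_h')^2},\qquad \ell_h(w)=\int_\R\psi_hw,\qquad A_hw=L_hw+\ell_h(w)\phi_h' .
\]
Then $\ell_h(\phi_h')=-1$, and integration by parts gives $\ell_h\circ L_h=0$. Thus $A_h$ is $L_h$ minus the spectral projection onto the kernel of $L_h$. Consequently,
\begin{equation}\label{Ah}
\ell_h\circ A_h=-\ell_h,\qquad A_h:X^2\to X\hbox{ is invertible},\qquad \|\me^{tA_h}\|_{X\to X}\to0\hbox{ as }t\to+\infty .
\end{equation}
The operator $B_h:X^2\times\R\to X\times\R$ given by $B_h(w,\sigma)=(L_hw+\sigma\phi_h',\,w(0))$ is invertible as well, since $\phi_h'(0)\neq0$. The second component of $B_h^{-1}(r,0)$ is $-\ell_h(r)$.

\begin{lem}\label{family}
The set $\cW$ is open in $\cE$. For any $h_0\in\cW$, the map $h\mapsto(\phi_h-\phi_{h_0},c_h)\in X^2\times\R$ is of class $C^1$ on $\cW$. The maps $h\mapsto B_h^{-1}$, $h\mapsto\ell_h$ and $h\mapsto A_h^{-1}$ are norm continuous.
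\end{lem}

\begin{proof}
With $\phi=\phi_{h_0}+w$, the map $(h,w,c)\mapsto(\phi''+c\phi'+h(\phi),w(0))$ is of class $C^1$ from a neighborhood of $(h_0,0,c_{h_0})$ in $\cE\times X^2\times\R$ to $X\times\R$. Its derivative in $(w,c)$ at that point is $B_{h_0}$. The implicit function theorem gives a $C^1$ branch of zeros with $w$ small.

For $h$ near $h_0$, we have $h>0$ on a fixed interval to the left of $0$ and $h<0$ on a fixed interval to the right of $1$. So $\phi$ has neither a negative minimum nor a maximum above $1$, and $0<\phi<1$ by uniqueness for the Cauchy problem. Hence $h\in\cW$ and the branch is $(\phi_h,c_h)$. Finally, $B_h$ depends continuously on $h$. Therefore so do $B_h^{-1}$, $\ell_h$, $A_h$ and $A_h^{-1}$.
\end{proof}

\subsection{A uniform linear estimate}

In the rest of this section we treat the two regimes together:
\[
\begin{array}{llll}
\hbox{rapid regime:}&\hbox{(R) holds,}&\epsilon=T,&h(s)=\bar f;\\[2pt]
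\hbox{slow regime:}&\hbox{(S) holds,}&\epsilon=1/T,&h(s)=f(s,\cdot).
\end{array}
\]
In each case, the closure $K$ of the range of $h$ is a compact subset of $\cW$. We always put $s=t/T$, and we regard a function of time as a function of $t$ or of $s$ as convenient, so that $\partial_t=T^{-1}\partial_s$.

Write $\phi,c,\ell_s$ for $\phi_{h(s)},c_{h(s)},\ell_{h(s)}$. By Lemma \ref{family}, these are almost periodic in $s$. Moreover, $\phi$ and $\phi'$ reach their limits at $\xi=\pm\infty$ uniformly in $s$.

We look for a wave with profile $U=\phi+w$ and speed $c+\ell_s(w)$. The corresponding residual is
\begin{equation}\label{residual}
\begin{aligned}
\cR[w]&:=\partial_tU-U''-(c+\ell_s(w))U'-f(s,U)\\
&\phantom{:}=\partial_t(\phi+w)-\cA(s)w-N(w)-D(s),
\end{aligned}
\end{equation}
where $D(s)=f(s,\phi)-h(s)(\phi)$ and
\begin{align*}
\cA(s)w&=w''+cw'+\partial_uf(s,\phi)w+\ell_s(w)\phi',\\
N(w)&=\ell_s(w)w'+f(s,\phi+w)-f(s,\phi)-\partial_uf(s,\phi)w .
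\end{align*}
The dependence of $N$ on $s$ is not displayed. We have $N(0)=0$, and on the unit ball of $X^1$,
\begin{equation}\label{N}
\|N(v)-N(w)\|_X\le C\big(\|v\|_{X^1}+\|w\|_{X^1}\big)\|v-w\|_{X^1}.
\end{equation}
Note that $\cA(s)-\partial_\xi^2$ is almost periodic as a bounded operator from $X^1$ to $X$. By a solution of
\begin{equation}\label{linear}
\partial_tz=\cA(t/T)z+r(t)
\end{equation}
we mean a continuous $X^1$-valued function which satisfies the equation in the sense of distributions.

\begin{lem}\label{green}
There is $C_0>0$ such that, for all small $\epsilon$ and all $r\in AP(X)$, equation \eqref{linear} has exactly one solution $z=\cG r$ on $\R$ which is bounded in $X^1$. It belongs to $AP(X^1)$, and $\|\cG r\|_1\le C_0\|r\|_0$.
\end{lem}

\begin{proof}
{\it Step 1: an a priori estimate.} We claim that, for small $\epsilon$,
\begin{equation}\label{apriori}
\|z\|_1\le C_0\|r\|_0
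\end{equation}
for every bounded solution on a half-line $(-\infty,t_0]$. Here $r$ is any bounded continuous $X$-valued function, and the norms are taken on that half-line. By \eqref{heat} and interpolation, $\|z\|_1\le C(\|z\|_0+\|r\|_0)$. So if the claim fails, there are $\epsilon_n\to0$ and solutions $z_n$ with $\|z_n\|_0=1$ and $\|r_n\|_0\to0$. These solutions are uniformly H\"older continuous in $(t,\xi)$.

Let $\eta>0$, and fix $\mu>0$ with $\mu^2+\mu\sup|c|\le\gamma$. There is $R>0$ such that, for $|\xi|\ge R$ and large $n$,
\[
\partial_uf(s,\phi)\le-\gamma\quad\hbox{and}\quad|\ell_s(z_n)\phi'+r_n|\le\gamma\eta .
\]
By the maximum principle, $|z_n|\le\eta+\me^{-\mu(|\xi|-R)}+\me^{-\gamma(t-t')}$ for $|\xi|\ge R$ and $t\ge t'$. Letting $t'\to-\infty$, we get
\begin{equation}\label{tail}
|z_n(t,\xi)|\le\eta+\me^{-\mu(|\xi|-R)}\quad\hbox{for }|\xi|\ge R .
\end{equation}

Choose $t_n$ with $\|z_n(t_n)\|_X\ge1/2$. By \eqref{tail} and the Arzel\`a--Ascoli theorem, a subsequence of $z_n(\cdot+t_n)$ converges in $X$, locally uniformly on $(-\infty,0]$. The limit $z$ satisfies $\|z\|_0\le1$ and $\|z(0)\|_X\ge1/2$.

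We may also assume that $h(t_n/T_n)\to g\in K$. In both regimes, $h((t+t_n)/T_n)\to g$ locally uniformly in $t$. So the shifted $\phi$, $c$, $\ell_s$ converge to $\phi_g$, $c_g$, $\ell_g$. The shifted coefficient $\partial_uf(s,\phi)$ converges to $g'(\phi_g)$ weakly-$*$ in $L^\infty$. Indeed, in the slow regime this convergence is locally uniform, and in the rapid regime it follows from the uniform convergence of the time averages of $\partial_uf$.

Therefore $\partial_tz=A_gz$ in the sense of distributions. Bounded solutions of the Cauchy problem are unique, so $z(0)=\me^{tA_g}z(-t)$ for all $t>0$. By \eqref{Ah}, $z(0)=0$. This contradiction proves \eqref{apriori}, and with it the uniqueness statement.

{\it Step 2: existence and almost periodicity.} Let $\nu=1/(2C_0)$. Applying \eqref{apriori} to $\me^{\nu(t-t_0)}z$, we obtain
\begin{equation}\label{weighted}
\|z(t_0)\|_{X^1}\le2C_0\sup_{t\le t_0}\me^{\nu(t-t_0)}\|r(t)\|_X .
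\end{equation}
Multiply $r$ by a continuous cut-off with values in $[0,1]$, equal to $0$ for $t\le-n$ and to $1$ for $t\ge1-n$. Let $z_n$ be the corresponding solution that vanishes for $t\le-n$. By \eqref{weighted}, $z_n$ converges in $X^1$, locally uniformly in $t$, to a bounded solution $z$ of \eqref{linear}.

Let a superscript $\tau$ denote translation by $\tau$ in $t$. Then \eqref{apriori} gives
\[
\|z^\tau-z\|_1\le C_0\big(\|(\cA^\tau-\cA)z^\tau\|_0+\|r^\tau-r\|_0\big).
\]
Since the pair $(\cA-\partial_\xi^2,r)$ is almost periodic, so is $z$.
\end{proof}

\subsection{Existence and approximation of almost periodic waves}

We call $w$ {\it admissible} if $w\in AP(X^2)$ and $\partial_t(\phi+w)\in AP(X)$.

\begin{pro}\label{exist}
There is $\delta>0$ such that, for all small $\epsilon$, there exists an admissible $w_T$ with $\cR[w_T]=0$ and with the following properties.
\begin{itemize}
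\item[{\rm(a)}] $U_T=\phi+w_T$ is the profile of an almost periodic traveling wave connecting $0$ and $1$, with speed $c_T'=c+\ell_s(w_T)$.
\item[{\rm(b)}] Every admissible $v$ with $\|v\|_1\le\delta$ satisfies $\|w_T-v\|_1\le2C_0\|\cR[v]\|_0$.
\item[{\rm(c)}] $\|w_T\|_1\to0$ as $\epsilon\to0$. Moreover, $\|w_T\|_1\le C\chi(T)$ in the rapid regime, and $\|w_T\|_1\le C\rho(1/T)$ in the slow regime.
\end{itemize}
\end{pro}

\begin{proof}
{\it Step 1: a first approximation.} We find an admissible $v_0$ such that $\|v_0\|_1+\|\cR[v_0]\|_0\to0$ as $\epsilon\to0$.

In the slow regime $D=0$, and we define $v_0$ by
\[
\phi(\cdot;t/T)+v_0(t)=\int_t^{t+1}\phi(\cdot;\tau/T)\,d\tau .
\]
By Lemma \ref{family}, $h\mapsto\phi_h$ is Lipschitz on the compact set $K$ for the $X^2$ distance. Hence $\|v_0\|_2$ and $\|\partial_t(\phi+v_0)\|_0$ are at most $C\rho(1/T)$, and
\begin{equation}\label{v-slow}
\|v_0\|_1+\|\cR[v_0]\|_0\le C\rho(1/T).
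\end{equation}

In the rapid regime $D=\tilde f(s,\phi_0)$. Let $G(t,u)=TF_T(t/T,u)$, so that
\begin{equation}\label{G}
\partial_tG+G=\tilde f(t/T,u).
\end{equation}
An integration by parts gives
\[
TF_T(s,\cdot)=\int_0^\infty\tau\me^{-\tau}\Big(\frac T\tau\int_{s-\tau/T}^s\tilde f(s',\cdot)\,ds'\Big)d\tau .
\]
Hence $m_T:=\sup_t\|G(t,\cdot)\|_{\cE}\to0$ by dominated convergence. For $0<\vartheta\le1$, let $v^\vartheta$ be the mollification in $\xi$ of $G(t,\phi_0(\xi))$ at scale $\vartheta$. It is admissible. By \eqref{G}, and since $D$ is uniformly Lipschitz in $\xi$,
\begin{equation}\label{v-rapid}
\|v^\vartheta\|_1\le Cm_T,\qquad\|v^\vartheta\|_2\le C\min\{m_T/\vartheta,\chi(T)\},\qquad\|\cR[v^\vartheta]\|_0\le C\big(\vartheta+\|v^\vartheta\|_2\big).
\end{equation}
We take $v_0=v^\vartheta$ with $\vartheta=\sqrt{m_T}+T$.

{\it Step 2: the fixed point.} By \eqref{N}, we can fix $\delta\in(0,\delta_1)$ such that $N$ has Lipschitz constant at most $1/(2C_0)$ on the ball of radius $\delta$ in $X^1$. For small $\epsilon$, the map
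\[
z\mapsto\cG\big(N(v_0+z)-N(v_0)-\cR[v_0]\big)
\]
is a contraction of the closed ball of radius $\delta/2$ in $AP(X^1)$. Its fixed point satisfies $\|z\|_1\le2C_0\|\cR[v_0]\|_0$. Put $w_T=v_0+z$. Then $\|w_T\|_1\to0$, and $U_T=\phi+w_T$ solves
\[
\partial_tU_T-U_T''=(c+\ell_s(w_T))U_T'+f(s,U_T)
\]
in the sense of distributions. The two estimates in \eqref{heat}, applied in turn, bound $U_T(t)$ in $C^{2,1/4}(\R)$. The same bound holds for $w_T(t)$, because $\phi$ is bounded in $C^3(\R)$. By interpolation, $w_T\in AP(X^2)$. The equation then gives $\partial_tU_T\in AP(X)$. So $w_T$ is admissible and $U_T\in C^{1,2}(\R^2)$.

{\it Step 3: conclusion.} We have $-\delta_1\le U_T\le1+\delta_1$. By \eqref{stable} and the comparison principle,
\[
-\delta_1\me^{-\gamma(t-t')}\le U_T\le1+\delta_1\me^{-\gamma(t-t')}\quad\hbox{for }t\ge t' .
\]
Letting $t'\to-\infty$ gives $0\le U_T\le1$. Since the range of $w_T$ is relatively compact in $X$, the limits of $U_T$ at $\xi=\pm\infty$ are uniform in $t$. This proves (a).

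If $v$ is as in (b), then $w_T-v=\cG(N(w_T)-N(v)-\cR[v])$ by the uniqueness in Lemma \ref{green}, and (b) follows. The bounds in (c) follow from (b) together with \eqref{v-slow}, or with \eqref{v-rapid} as $\vartheta\to0$.
\end{proof}

The next lemma allows approximate waves whose speed is not of the form $c+\ell_s(w)$. It is a version of the comparison argument of \cite{fm}, used as in \cite{ding}. Applied to $V=U_T$ with $\eta=0$, it shows that for small $\epsilon$ all almost periodic traveling waves have the same average speed, namely
\begin{equation}\label{speed}
\bar c_T=\mean c+\mean{\ell_s(w_T)} .
\end{equation}

\begin{lem}\label{comparison}
There are $\delta_2>0$ and $C>0$ with the following property. Let $V\in C^{1,2}(\R^2)$ and $\sigma\in AP(\R)$ satisfy
\[
|V-\phi|+|V'-\phi'|\le\delta_2,\qquad|\partial_tV-V''-\sigma V'-f(s,V)|\le\eta\le\delta_2
\]
for a constant $\eta$. Then every almost periodic traveling wave of \eqref{main} satisfies $|\bar c_T-\mean\sigma|\le C\eta$.
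\end{lem}

\begin{proof}
Since $K$ is compact, there is $\beta>0$ such that $\phi'\le-2\beta$ on the set $\Omega$ where $\delta_1/4\le\phi\le1-\delta_1/4$. Put
\[
M=\frac{\gamma+\sup_{\R\times I}|\partial_uf|}{\beta},\quad
\delta_2=\min\Big\{\beta,\frac{\delta_1}8,\frac{\gamma\delta_1}8,\frac\gamma{2M}\Big\},\quad
q(t)=\frac{2\eta}\gamma+\frac{\delta_1}4\me^{-\gamma t/2}.
\]
For $t\ge0$ we have $q\le\delta_1/2$, and we set
\[
v^\pm(t,x)=V\Big(t,\,x\mp x_0-\int_0^t(\sigma\pm Mq)\Big)\pm q(t).
\]
Then
\[
\pm\big(v^\pm_t-v^\pm_{xx}-f(s,v^\pm)\big)\ge q\Big(-MV'-\frac\gamma2-\int_0^1\partial_uf(s,V\pm rq)\,dr\Big).
\]
The right-hand side is nonnegative on $\Omega$, where $V'\le-\beta$. It is nonnegative off $\Omega$ too, because there $V'\le\gamma/(2M)$ and \eqref{stable} applies.

Let $u$ be any almost periodic traveling wave. Since $q(0)\ge\delta_2+\delta_1/8$, we have $v^-\le u\le v^+$ at $t=0$ if $x_0$ is large, and hence for all $t\ge0$. So the points where $u(t,\cdot)=1/2$ lie within distance $M\int_0^tq+O(1)$ of $\int_0^t\sigma$. They also lie within a bounded distance of $c_T(t)$. Dividing by $t$ and letting $t\to+\infty$, we get $|\bar c_T-\mean\sigma|\le2M\eta/\gamma$.
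\end{proof}

One more piece of notation is needed for the higher-order expansions. Suppose that $f$ is smooth with bounded derivatives on $\R\times I$, and that $w_1,w_2,\ldots\in AP(X^2)$ are functions of $s$ independent of $\epsilon$. By Taylor's formula,
\begin{equation}\label{taylor}
v_\epsilon:=\sum_{j=1}^{n+1}\epsilon^jw_j\quad\hbox{satisfies}\quad N(v_\epsilon)=\sum_{j=1}^n\epsilon^jN_j+O(\epsilon^{n+1})\quad\hbox{in }AP(X^1).
\end{equation}
Here $N_j$ is a linear combination of terms $\ell_s(w_i)w_{j-i}'$ and $\partial_u^mf(s,\phi)w_{i_1}\cdots w_{i_m}$, with $m\ge2$ and $i_1+\dots+i_m=j$. In particular, $N_1=0$ and $N_j$ involves only $w_1,\dots,w_{j-1}$.

\section{Asymptotics in rapidly oscillating environments}

In this section $\phi=\phi_0$, and we drop the subscript from $A_{\bar f}$, $\ell_{\bar f}$ and $\psi_{\bar f}$. Thus
\[
\Lambda(H)=\ell(H(\phi_0)),\qquad\cA(s)=A+\partial_u\tilde f(s,\phi_0),\qquad D=\tilde f(s,\phi_0).
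\]

\subsection{Proof of Theorem \ref{th-rapid}}

\begin{proof}[Proof of {\rm(i)}]
Existence and convergence are given by Proposition \ref{exist}. It remains to prove \eqref{general}. Write $w=w_T$, $\chi=\chi(T)$ and $q(t,\xi)=\partial_uG(t,\phi_0(\xi))$. The functions $w$, $w'$, $q$ and $q'$ are all $O(\chi)$ in $L^\infty$. By \eqref{G}, the equation $\cR[w]=0$ reads
\[
\partial_tw=Aw+(\partial_tq+q)w+N(w)+D .
\]
Using $\ell\circ A=-\ell$, we find
\[
\frac d{dt}\,\ell\big((1-q)w\big)=-\ell(w)+\ell(D)-\ell(q\,\partial_tw)+O(\chi^2).
\]
The equation also gives $\partial_tw=w''+D+O(\chi)$. Moreover, $\ell(qw'')=-\int_\R(\psi q)'w'=O(\chi^2)$. Therefore, uniformly in $t$,
\[
\frac d{dt}\,\ell\big((1-q)w\big)=-\ell(w)+\ell(D)-\ell(qD)+O(\chi^2).
\]
The left-hand side and $\ell(D)$ have zero mean. Hence
\[
\mean{\ell(w)}=-\ell(\mean{qD})+O(\chi^2)=-T\Lambda\big(\mean{\tilde f\,\partial_uF_T}\big)+O(\chi^2),
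\]
and \eqref{general} follows from \eqref{speed}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Integration by parts gives
\[
F_T(s,\cdot)=F(s,\cdot)-T\int_0^\infty\me^{-T\tau}F(s-\tau,\cdot)\,d\tau .
\]
So $F_T$ is bounded in $W^{2,\infty}(0,1)$ uniformly in $s$ and $T$, and $\chi(T)=O(T)$. For each $u\in[0,1]$, the function $F(\cdot,u)$ is a bounded primitive of an almost periodic function, and so it is almost periodic \cite{fink}. We take the mean of the identity
\[
\partial_s(F\,\partial_uF_T)=\tilde f\,\partial_uF_T+F\,\partial_u\tilde f-TF\,\partial_uF_T .
\]
This gives $-\mean{\tilde f\,\partial_uF_T}=\mean{F\,\partial_u\tilde f}+O(T)$ uniformly on $[0,1]$. Substituting in \eqref{general}, we obtain \eqref{c1}.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Let $\mathcal Q$ be the space of functions $s\mapsto W(\omega s)$ with $W\in C^\infty(\T^d,X^m)$ for every $m$. The Fourier coefficients of such a $W$ decay faster than any power, in each $X^m$. By the Diophantine condition, every element of $\mathcal Q$ with zero mean therefore has a primitive in $\mathcal Q$ with zero mean. Since $\bar f$ is smooth, we have $\phi_0'\in X^m$ and $A^{-1}X^m\subset X^{m+2}$ for all $m$. Also, $D\in\mathcal Q$ and $\mean D=0$.

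We solve in $\mathcal Q$ the equations
\begin{equation}\label{rec-rapid}
\partial_sw_1=D,\qquad\partial_sw_{j+1}=Aw_j+\partial_u\tilde f(s,\phi_0)w_j+N_j\quad(j\ge1).
\end{equation}
Write $\tilde w_j=w_j-\mean{w_j}$. The first equation determines $\tilde w_1$. Suppose that $w_1,\dots,w_{j-1}$ and $\tilde w_j$ are known, and set
\[
\mean{w_j}=-A^{-1}\mean{\partial_u\tilde f(\cdot,\phi_0)\,\tilde w_j+N_j}.
\]
Since $\mean{\partial_u\tilde f}=0$, the right-hand side of the equation for $w_{j+1}$ then has zero mean. This determines $\tilde w_{j+1}$.

By \eqref{residual}, \eqref{taylor} and \eqref{rec-rapid}, $\|\cR[v_\epsilon]\|_1=O(T^{n+1})$. Proposition \ref{exist}(b) gives $\|w_T-v_\epsilon\|_1=O(T^{n+1})$. By \eqref{speed}, the expansion holds with $c_j=\ell(\mean{w_j})$.
\end{proof}

\subsection{Proof of Theorem \ref{th-norate}}

\begin{proof}
{\it Step 1: a formula for the speed.} Let $g_1=u(1-u)$, $g_2=(2u-1)g_1$, and
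\[
f(t,u)=(1+p(t))g_2(u)+q(t)g_1(u),\qquad p(t)+iq(t)=\sum_{j\ge1}a_j\me^{i\mu_jt}.
\]
Here $a_j>0$, $\sum a_j\le1/20$, and the $\mu_j$ are distinct nonzero numbers in $[-1,1]$. Then (A1) and (A2) hold, and $\bar f=g_2$. So (R) holds with $\phi_0=1/(1+\me^\xi)$ and $c_0=0$. It follows that $\Lambda(H)=6\int_0^1H(u)\,du$, and
\[
\Lambda(g_1g_1')=\Lambda(g_2g_2')=0,\qquad\Lambda(g_1g_2')=-\Lambda(g_2g_1')=6\int_0^1(2u-1)^2u(1-u)\,du=\frac15 .
\]
We have $TF_T=Pg_2+Qg_1$, where $P,Q$ are real and $P+iQ=\sum_j a_j\,T(T+i\mu_j)^{-1}\me^{i\mu_jt}$. Hence
\[
-T\Lambda\big(\mean{\tilde f\,\partial_uF_T}\big)=\frac15\mean{pQ-qP}=\frac15\,\mathrm{Im}\,\mean{(p-iq)(P+iQ)}=-\frac15\sum_j\frac{a_j^2\,T\mu_j}{T^2+\mu_j^2}.
\]
Formula \eqref{general} becomes
\begin{equation}\label{series}
\bar c_T=-\frac15\sum_j\frac{a_j^2\,T\mu_j}{T^2+\mu_j^2}+O\bigg(\Big(\sum_ja_j\min\{1,T/|\mu_j|\}\Big)^2\bigg)\quad\hbox{as }T\to0^+ .
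\end{equation}

{\it Step 2: choice of the frequencies.} We define integers $m_n$ inductively and put $a_n=\me^{-m_n}$. Let $m_1=4$. Given $m_n$, let $m_{n+1}\ge2m_n$ be a multiple of $m_n$ so large that
\begin{equation}\label{choice}
\frac{2m_n}{m_{n+1}}\le\frac{a_n^2}{n\,m_n},\qquad2\me^{-m_{n+1}}\le\frac{a_n^2}{n^2},\qquad\sup_{0<T\le2m_n/m_{n+1}}\varrho(T)\le\frac{a_n^2}{10n}.
\end{equation}
Then $\sum a_n\le2\me^{-4}<1/20$. Set
\[
\alpha=\sum_{j\ge1}\frac1{m_j},\qquad l_n=m_n\sum_{j\le n}\frac1{m_j},\qquad\lambda_n=m_n\alpha-l_n,\qquad\mu_n=(-1)^{n+1}\lambda_n .
\]
Each $l_n$ is an integer in $[1,m_n]$, and $m_n/m_{n+1}\le\lambda_n\le2m_n/m_{n+1}$. In particular,
\begin{equation}\label{gaps}
0<\lambda_n<1/m_n\le\lambda_j\quad\hbox{for }j<n .
\end{equation}
So the $\mu_n$ are distinct and nonzero, and $\alpha$ is irrational. On $\T^2=(\R/2\pi\Z)^2$, define the real functions $\hat p,\hat q$ by
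\[
(\hat p+i\hat q)(\theta_1,\theta_2)=\sum_{n\ge1}a_n\exp\big(i(-1)^{n+1}(m_n\theta_2-l_n\theta_1)\big).
\]
Their Fourier coefficients decay exponentially, so they are real analytic. With this choice, \eqref{example} is the function of Step 1.

{\it Step 3: evaluation at $T_n=\lambda_n/n$.} By \eqref{choice} and \eqref{gaps},
\[
\sum_{j\ne n}a_j\min\{1,T_n/\lambda_j\}\le m_nT_n+\sum_{j>n}a_j\le\frac{2a_n^2}{n^2}.
\]
The same quantity bounds the total contribution of the indices $j\ne n$ to the first sum in \eqref{series}. The sum in the remainder of \eqref{series} is at most $3a_n/n$. Therefore
\[
\bar c_{T_n}=\frac{(-1)^n}5\,\frac{n\,a_n^2}{n^2+1}+O\Big(\frac{a_n^2}{n^2}\Big).
\]
For large $n$, this gives $(-1)^n\bar c_{T_n}\ge a_n^2/(10n)\ge\varrho(T_n)$.
\end{proof}

\begin{rem}{\rm
In \cite{ding} the wave is assumed to exist for every $T>0$, and the example has this property as well. Indeed, with $y=2u-1$, the equation $u'=f(t/T,u)$ becomes $y'=\frac12(1-y^2)((1+p)y+q)$. The right-hand side has the sign of $y$ for $1/10\le|y|<1$, and its $y$-derivative exceeds $1/3$ for $|y|\le1/10$. So exactly one entire solution stays in $[-1/10,1/10]$. It is almost periodic and exponentially unstable, and all other solutions in $(-1,1)$ tend to $\pm1$. This is the bistable situation of \cite{shen2,shen4}.}
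\end{rem}

\section{Asymptotics in slowly oscillating environments}

In this section $D=0$ and $\cA(s)=A_{h(s)}$. Theorem \ref{th-slow}(i) is contained in Proposition \ref{exist}.

\begin{proof}[Proof of Theorem {\rm\ref{th-slow}(ii)}]
The map $s\mapsto h(s)\in\cE$ is now of class $C^1$ with bounded derivative. By Lemma \ref{family}, $(\partial_s\phi,\partial_sc)$ is continuous and bounded in $X^2\times\R$. Since $\partial_{tu}f$ and $\partial_{uu}f$ are bounded, $s\mapsto B_{h(s)}$ is Lipschitz. The inverses $B_{h(s)}^{-1}$ are uniformly bounded, so $s\mapsto\ell_s\in X^*$ is Lipschitz too.

By Proposition \ref{exist}(c), $w=w_T$ satisfies $\|w\|_1\le C/T$. It solves
\[
\partial_tw=A_{h(s)}w+N(w)-T^{-1}\partial_s\phi .
\]
By \eqref{Ah} and \eqref{N}, the Lipschitz function $t\mapsto\ell_s(w)$ thus satisfies
\[
\frac d{dt}\,\ell_s(w)=\ell_s(\partial_tw)+O(T^{-2})=-\ell_s(w)-T^{-1}\ell_s(\partial_s\phi)+O(T^{-2})
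\]
almost everywhere. Note that $-\ell_s(\partial_s\phi)$ is the quotient in \eqref{c1*}. Averaging in time and using \eqref{speed}, we obtain
\[
\limsup_{S\to+\infty}\Big|\,T(\bar c_T-c_*)+\frac1S\int_0^S\ell_s(\partial_s\phi)\,ds\,\Big|\le\frac CT .
\]
The integral does not depend on $T$. Letting $T\to+\infty$, we see that the upper and lower limits of its averages coincide. So $c_1^*$ exists, and $|T(\bar c_T-c_*)-c_1^*|\le C/T$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th-slow}(iii)}]
Let $AP^\infty(Y)$ be the set of smooth functions in $AP(Y)$ all of whose derivatives are bounded. This set is stable under differentiation, because the derivative is a uniform limit of difference quotients.

The implicit function theorem, applied as in Lemma \ref{family} with $s$ as the parameter, shows that $(\phi,c)$ is smooth in $s$. Differentiate the profile equation $j$ times. This expresses $(\partial_s^j\phi,\partial_s^jc)$ as $B_{h(s)}^{-1}$ applied to a polynomial in lower $s$-derivatives of $(\phi,\phi',c)$ and in derivatives of $f$. By induction, all these derivatives are bounded in $X^2\times\R$.

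It follows that $\partial_s\phi\in AP^\infty(X^2)$, and that the operator-valued function $B_{h(s)}$ is of class $AP^\infty$. Since the inverses involved are uniformly bounded, the same holds in turn for $B_{h(s)}^{-1}$, $\ell_s$, $\cA(s)$ and $\cA(s)^{-1}$. We can therefore define $w_j\in AP^\infty(X^2)$ by
\[
w_1=\cA(s)^{-1}\partial_s\phi,\qquad w_j=\cA(s)^{-1}\big(\partial_sw_{j-1}-N_j\big)\quad(j\ge2).
\]
Since $\partial_t=\epsilon\partial_s$, \eqref{residual} and \eqref{taylor} give $\|\cR[v_\epsilon]\|_1=O(\epsilon^{n+1})$. By Proposition \ref{exist}(b), $\|w_T-v_\epsilon\|_1=O(T^{-n-1})$. By \eqref{speed}, the expansion holds with $c_j^*=\mean{\ell_s(w_j)}$.
\end{proof}

\section{The periodic cubic equation}

\subsection{Differentiation of the expansions}

To deduce monotonicity from an expansion, we need to control the variation of the remainder.

\begin{lem}\label{lipschitz}
Under the assumptions of Theorem {\rm\ref{th-rapid}(iii)} or Theorem {\rm\ref{th-slow}(iii)}, let $R_n(\epsilon)$ be the remainder in the expansion of $\bar c_T$ to order $n$. Then, for small $\epsilon$ and $\epsilon\le\lambda\le2\epsilon$,
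\[
|R_n(\lambda)-R_n(\epsilon)|\le C\epsilon^n(\lambda-\epsilon).
\]
\end{lem}

\begin{proof}
We regard all functions as functions of $s$. Write $\cR_\epsilon$ for $\cR$ and $w^\epsilon$ for $w_T$, and let $v_\epsilon$ be the approximation constructed above. The map $\epsilon\mapsto r_\epsilon:=\cR_\epsilon[v_\epsilon]\in AP(X^1)$ is smooth up to $\epsilon=0$ and is $O(\epsilon^{n+1})$. Its derivative is therefore $O(\epsilon^n)$.

Fix $\epsilon$ and put $y=w^\epsilon-v_\epsilon$. Then $\|y\|_1\le C\epsilon^{n+1}$, and
\[
y_1:=\partial_ty=\cA y+N(v_\epsilon+y)-N(v_\epsilon)-r_\epsilon .
\]
The two estimates in \eqref{heat} give $\|y\|_2\le C\epsilon^{n+1}$, and hence $\|y_1\|_0\le C\epsilon^{n+1}$.

We now use $v_\lambda+y$ as an approximate solution for the parameter $\lambda$. With the upper sign in the slow regime and the lower sign in the rapid one,
\[
\cR_\lambda[v_\lambda+y]=r_\lambda+(\lambda/\epsilon)^{\pm1}y_1-\cA y-N(v_\lambda+y)+N(v_\lambda).
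\]
This vanishes at $\lambda=\epsilon$, and its $\lambda$-derivative is $O(\epsilon^n)$ in $AP(X)$ on $[\epsilon,2\epsilon]$. By Proposition \ref{exist}(b),
\[
\|(w^\lambda-v_\lambda)-(w^\epsilon-v_\epsilon)\|_1\le C\epsilon^n(\lambda-\epsilon).
\]
Since $R_n(\epsilon)=\mean{\ell_s(w^\epsilon-v_\epsilon)}+\epsilon^{n+1}\mean{\ell_s(w_{n+1})}$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{pro-cubic}}

Let $\Phi(z)=1/(1+\me^z)$ and $\theta(z)=\tanh(z/2)$, so that $\Phi'=-\Phi(1-\Phi)$ and $\Phi''=-\theta\Phi'$. The frozen wave is $\Phi(\kappa\xi)$, with speed $\kappa k$. The homogenized wave is $\Phi(\kappa_0\xi)$. With $\mathrm B$ denoting Euler's beta function, the substitution $u=\Phi(z)$ gives $\int_\R\me^{kz}(\Phi')^2\,dz=\mathrm B(2-k,2+k)=\me^{J(k)}/6$ and
\begin{equation}\label{Lambda}
\Lambda(H)=\frac1{\kappa_0\,\mathrm B(2-k_0,2+k_0)}\int_0^1H(u)\,u^{-k_0}(1-u)^{k_0}\,du .
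\end{equation}
Let $\E$ denote integration against the probability density $\mu$ proportional to $\me^{kz}(\Phi')^2$. Then $\mu'=(k-2\theta)\mu$, and
\[
\bar z:=\E z=J'(k),\qquad\E(z-\bar z)^2=J''(k),\qquad\E(z-\bar z)^3=J'''(k).
\]

\begin{proof}[Proof of {\rm(i)}]
Write $f=a\,g_3-ab\,g_1$, with $g_1=u(1-u)$ and $g_3=ug_1$. Integration by parts in time gives
\[
\mean{F\,\partial_u\tilde f}=\mean{\hat a\,ab}\,(g_1g_3'-g_3g_1')=\mean{\hat a\,ab}\,g_1^2 .
\]
By \eqref{Lambda}, $\Lambda(g_1^2)=(4-k_0^2)/(20\kappa_0)$. This gives $c_1$. Next, $\partial_s\phi=(\dot\kappa/\kappa)\,\xi\,\partial_\xi\phi$, so the quotient in \eqref{c1*} equals $\dot\kappa\kappa^{-2}\E z$. This gives $c_1^*$.

In the example, $\mean{\hat a\,ab}=\pm1/(8\pi)$. Since $J'$ is odd and increasing, $\pm\dot\kappa J'(k)>0$ wherever $\sin2\pi s\ne0$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Now $k=k_0$ is a constant with $0<|k|<1$. Let $g(u)=u(1-u)(u-b)$.

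{\it Step 1: small $T$.} Let $\Theta_r$ be the flow of $u'=g(u)$. Then $g\circ\Theta_r=\Theta_r'\,g$ and
\[
(\log\Theta_r')'=rg''+\tfrac12r^2(gg'')'+O(r^3).
\]
For $V=\Theta_r(W)$ with $r=T\hat a(s)$, we have
\[
\partial_tV-V''-\sigma V'-a\,g(V)=\Theta_r'(W)\Big[\partial_tW-W''-\sigma W'-\mean ag(W)-(\log\Theta_r')'(W)\,(W')^2\Big].
\]
Take $W=\phi_0+T^2W_2(s,\xi)+T^3W_3(s,\xi)$ and $\sigma=c_0+T^2\sigma_2$. The bracket is $O(T^3)$ provided that
\[
\partial_sW_2=\hat a\,g''(\phi_0)(\phi_0')^2,\qquad\partial_sW_3=L_{\bar f}W_2+\sigma_2\phi_0'+\tfrac12\hat a^2\,(gg'')'(\phi_0)(\phi_0')^2 .
\]
The first equation determines the periodic function $W_2-\mean{W_2}$. Using $B_{\bar f}^{-1}$, we choose $\mean{W_2}$ and $\sigma_2$ so that the right-hand side of the second has zero mean. Then $W_3$ is periodic, and by \eqref{Lambda},
\[
\sigma_2=\frac{\mean{\hat a^2}}2\,\Lambda\big(\kappa_0^2\,g_1^2\,(gg'')'\big)
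=\frac{\kappa_0(4-k^2)\mean{\hat a^2}}{40}\int_0^1(gg'')'\,\frac{u^{2-k}(1-u)^{2+k}}{\mathrm B(3-k,3+k)}\,du .
\]
With $y=2u-1$, we have $(gg'')'=3y^3+3ky^2+\frac12(k^2-3)y-k$. For the beta density in the last integral, the first three moments of $y$ are
\[
-\frac k3,\qquad\frac{3+2k^2}{21},\qquad-\frac{k(5+k^2)}{42}.
\]
So the integral equals $-k(9-k^2)/21$. Lemma \ref{comparison} now gives the first expansion.

{\it Step 2: large $T$.} Put $\epsilon=1/T$, $z=\kappa(s)\xi$ and $p=\dot\kappa/\kappa^3$. In this step, primes on functions of $z$ denote $\partial_z$. For $V=\Phi(Z(s,z))$, the residual $\partial_tV-\partial_{\xi\xi}V-\sigma\partial_\xi V-a\,g(V)$ equals
\[
\kappa^2\Phi'(Z)\Big[\epsilon\big(\kappa^{-2}\partial_sZ+pzZ'\big)-Z''-\frac\sigma\kappa Z'+\theta(Z)\big((Z')^2-1\big)+k\Big].
\]
Let $\cD Y=Y''+(k-2\theta)Y'=\mu^{-1}(\mu Y')'$. The density $\mu$ is comparable to $\me^{kz-2|z|}$. So if $H$ and its derivatives grow at most polynomially and $\E H=0$, then $\cD Y=H$ has a solution of the same kind, given by $Y'=-\mu^{-1}\int_z^\infty H\mu$. Let $Y$ be such a solution of
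\[
\cD Y=z-\bar z,\qquad\E Y=0 .
\]
Take $Z=z+\epsilon pY+\epsilon^2Z_2$ and $\sigma=\kappa(k+\epsilon p\bar z+\epsilon^2\sigma_2)$. The terms of order $0$ and $1$ in the bracket vanish. The term of order $2$ vanishes if
\[
\cD Z_2=\kappa^{-2}\dot p\,Y+p^2\big[(z-\bar z)Y'+\theta(Y')^2+2\theta'YY'\big]-\sigma_2 ,
\]
and we define $\sigma_2(s)$ by the solvability condition for this equation.

Three integrations by parts evaluate $\sigma_2$. First,
\[
\E[(z-\bar z)Y']=-\tfrac12\E[(z-\bar z)^2\,\cD Y]=-\tfrac12J''' .
\]
Second, $\E[Y'\cD Y]=\frac12\E[(k-2\theta)(Y')^2]$, and so $\E[\theta(Y')^2]=\frac12\big(k\,\E(Y')^2+J'''\big)$. Third, differentiating the equation for $Y$ gives $2\theta'Y'=\cD(Y')-1$, and so $\E[2\theta'YY']=\E[Y'\cD Y]=-\frac12J'''$. Altogether,
\[
\sigma_2=\tfrac12\,p^2\big(k\,\E(Y')^2-J'''(k)\big).
\]

Now let $V$ be the Taylor polynomial of degree $2$ in $\epsilon$ of $\Phi(Z)$. The coefficients of $\epsilon$ and $\epsilon^2$ decay exponentially in $z$, together with their derivatives. The residual of $V$ is a polynomial in $\epsilon$ with bounded coefficients, and those of order at most $2$ vanish. Since $\mean{\kappa p}=\mean{\dot\kappa/\kappa^2}=0$, Lemma \ref{comparison} gives the second expansion, with
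\[
\alpha_*=\frac{\mean{\kappa p^2}}{2\mean\kappa}\Big(\E(Y')^2-\frac{J'''(k)}k\Big).
\]

{\it Step 3: positivity of $\alpha_*$.} Since $a$ is not constant, $\mean{\kappa p^2}>0$. We have $\E Y'=-\E[(z-\bar z)\cD Y]=-J''$, so $\E(Y')^2\ge(J'')^2$. The series for the trigamma function gives
\[
J''(k)=\sum_{n\ge2}t_n,\qquad t_n=\frac1{(n-k)^2}+\frac1{(n+k)^2}=\frac{2(n^2+k^2)}{(n^2-k^2)^2}\ge\frac2{n^2}.
\]
In particular $t_2\ge1/2$, and $\Sigma:=\sum_{n\ge3}t_n\ge\pi^2/3-5/2>3/4$. Therefore
\[
\frac{J'''(k)}k=\sum_{n\ge2}\frac{4(3n^2+k^2)}{(n^2-k^2)^3}\le\sum_{n\ge2}\frac{6t_n}{n^2-k^2}\le2t_2+\frac34\Sigma<(t_2+2\Sigma)t_2+\Sigma^2=(J'')^2 .
\]
Hence $\alpha_*>0$.

{\it Step 4: monotonicity.} In each regime, $\bar c_T$ is a nonzero constant plus $d\,\epsilon^2+R_2(\epsilon)$, with $d\ne0$. By Lemma \ref{lipschitz}, its increment between $\epsilon$ and $\lambda\in(\epsilon,2\epsilon]$ is $(\lambda-\epsilon)\big(d(\lambda+\epsilon)+O(\epsilon^2)\big)$. For small $\epsilon$, this has the sign of $d$. In the rapid regime $\epsilon=T$ and $d\,c_0<0$, while in the slow regime $\epsilon=1/T$ and $d\,c_*>0$. In both cases $|\bar c_T|$ is strictly decreasing in $T$.
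\end{proof}

\end{document}
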